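\documentclass[11pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert_1}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\CLIMB}{\textsc{Climb}}
\newcommand{\WD}{\textsc{WeightDoubler}}
\newcommand{\AR}{\textsc{ArcRevealer}}

\title{Equilibrium Computation in Resource Allocation Games\\ with Arbitrary Convex Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}

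\begin{document}
\maketitle

\begin{abstract}
We consider atomic splittable and integrally-splittable congestion games with polymatroid strategy spaces and player-specific costs. Polynomial time algorithms were known for affine costs and, for approximate equilibria with singleton strategies, for explicitly listed polynomial costs. We remove these restrictions. For arbitrary nondecreasing convex costs given by oracles, we compute an \emph{exact} pure Nash equilibrium of the integrally-splittable game in time polynomial in the number of players, the number of resources and the logarithm of the demands. For the atomic splittable game we compute an $\eps$-equilibrium in time that is also polynomial in $\log(1/\eps)$ and in the logarithm of a Lipschitz constant. The main tool is a polynomial time algorithm for the least fixed point of any order-preserving, $\ell_1$-nonexpansive map on an integer grid.

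For affine costs we go further and compute the exact equilibrium in \emph{strongly} polynomial time. Both results carry over to multimarket Cournot oligopolies.
\end{abstract}

\section{Introduction}

An existence theorem for equilibria is of limited use for predictions as long as no equilibrium can be found efficiently. Congestion games with divisible demands are a case in point. Every player spreads a demand over a set of resources, and the cost of a resource grows with its total load. In an \emph{atomic splittable} game the demand can be divided arbitrarily, and in an \emph{integrally-splittable} game it consists of packets of a common size. Under convex costs, pure Nash equilibria exist in the first model~\cite{Rosen}, and they exist in the second whenever the strategy spaces are base polytopes of polymatroids~\cite{HKP}. This class includes \emph{singleton} games, in which a player may use her admissible resources without further constraints.

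Let $n$ be the number of players, $m$ the number of resources and $\delta$ an upper bound on the demands. For player-specific costs, three polynomial time results form the state of the art.
(1)~Harks and Timmermans~\cite{HT} compute exact equilibria of singleton games with affine costs, in both models. Their bound is $O((nm)^3+n^5m^{10}\log(\delta/k_0))$, where the packet size $k_0$ depends on the encoding of the input.
(2)~Harks~\cite{Harks} recently extended this to integral polymatroids, again for affine costs and with a number of scaling phases that depends on the encoding.
(3)~Hajiaghayi and Mahdavi~\cite{HM} compute $\eps$-equilibria of continuous Cournot games, the counterpart of singleton games, in time polynomial in $\log(1/\eps)$ and the input size, if prices and costs are polynomials given by dense coefficient lists.
For general convex costs, the known algorithms are pseudo-polynomial~\cite{HKP,HTconvex} or exponential in $n$ or $m$~\cite{BL}.

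\subsection{Our Results and Techniques}

\paragraph{Games with Convex Costs.}
We give a polynomial time algorithm for all polymatroid games with \emph{regular} costs. This is the class for which Harks, Klimm and Peis~\cite{HKP} proved existence, and it includes all nondecreasing convex costs.
\begin{enumerate}
\item For integrally-splittable games, we compute an exact equilibrium in time polynomial in $n$, $m$ and $\log\delta$ (Theorem~\ref{thm:integral}). The cost functions are accessed only through comparisons of marginal costs.
\item For atomic splittable games with $\Lambda$-Lipschitz costs, we compute an $\eps$-equilibrium in time polynomial in $n$, $m$, $\log\delta$, $\log\Lambda$ and $\log(1/\eps)$ (Theorem~\ref{thm:continuous}). For smooth costs, the output can be made $\eps$-close to the exact equilibrium, which may be irrational.
\end{enumerate}
The algorithms of~\cite{HT,Harks} halve the packet size and rely on proximity bounds for affine costs. Ours needs no such bound. We attach an integer \emph{level} to every resource, chosen so finely that raising it by one changes the perceived cost of at most one packet of one player. Fixed points of the resulting level adjustment are equilibria. The adjustment is order-preserving and nonexpansive in the $\ell_1$-norm.

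We then show that the least fixed point of \emph{any} such map on $\{0,\dots,K\}^m$ can be computed in time polynomial in $m$ and $\log K$ (Theorem~\ref{thm:fixed}). The algorithm keeps a weight function on each coordinate axis and repeats two steps.
\begin{enumerate}
\item It cuts each axis at $O(m)$ quantiles and finds a cell of this coarse grid over whose corners the displacement of the map averages to almost zero.
\item It doubles the weights inside the $m$ intervals that span the cell.
\end{enumerate}
The key fact is that the first step either meets the least fixed point or returns a cell that contains it strictly in at least one coordinate. The weight of the fixed point therefore grows faster than the total weight, and $O(m\log K)$ rounds suffice.

\paragraph{Games with Affine Costs.}
For affine costs we compute the exact atomic splittable equilibrium in strongly polynomial time, for arbitrary rational polymatroids (Theorem~\ref{thm:strong}). In the singleton setting of~\cite{HT}, the algorithm performs $O(n^3m^2\log^2(nm)+n^2m^3+nm^4)$ arithmetic operations. It is based on an $\ell_1$-contraction with factor $n/(n+1)$. The same contraction shows that individual loads in an equilibrium with packet size $k$ are within $(2n+1)mk$ of the continuous ones. The previous bounds were $nm(m-1)k$ for singleton games~\cite{HT} and $O(nm^3k)$ for polymatroids~\cite{Harks}. This yields an encoding-independent operation count for integral equilibria as well.

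\paragraph{Multimarket Cournot Oligopolies.}
We obtain polynomial time algorithms for exact integral equilibria and approximate real equilibria under arbitrary concave, firm-specific prices and convex costs of total production. For affine prices and quadratic costs the running time is strongly polynomial.

\subsection{Related Work}

\paragraph{Congestion Games and Oligopolies.}
Integrally-splittable games were studied by Tran-Thanh et al.~\cite{Tran} and, for polymatroids, in~\cite{HKP}. The passage from atomic splittable games to small packets is due to Harks and Timmermans~\cite{HT,HTconvex}. The rounding of rank functions that we use for it is a variant of the one by Harks~\cite{Harks}, who also proved uniqueness of continuous equilibria. Hajiaghayi and Mahdavi~\cite{HM} reduce a total residual by adjusting one marginal charge per firm, which is related in spirit to our contraction. Some restriction on the structure of the game is needed: equilibrium computation is PPAD-hard on general networks with player-specific affine costs~\cite{KW}, and for Cournot games whose quadratic costs depend on the whole allocation vector~\cite{HM}.

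\paragraph{Fixed Point Computation.}
Fixed points of $\ell_p$-contractions can be approximated with polynomially many \emph{queries}~\cite{HLSW}. Polynomial \emph{time} has been achieved for even $p$~\cite{DFZ} and for $p=\infty$ (see~\cite{Fearnley}). We are not aware of such a result for $p=1$, even for order-preserving maps. The best known instance of that case is the routing map of the switching game ARRIVAL~\cite{Haslebacher}, which Fan and Kim~\cite{FK} recently solved in polynomial time. Their work is the closest to our fixed point algorithm. It already contains the principle that a solution of a coarse model locates at least one coordinate of the true solution. Their coarse model averages explicitly given periodic routing rules, each depending on a single coordinate. We treat an arbitrary map given by an oracle, for which no such averages are available.

\paragraph{Further Techniques.}
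Weight doubling is familiar from Clarkson's algorithm~\cite{Clarkson}. The link between order preservation and nonexpansiveness goes back to Crandall and Tartar~\cite{CT}, and the use of monotone maps for stable outcomes under matroid constraints to Fleiner~\cite{Fleiner}. Our strongly polynomial algorithm follows the scheme of revealing arcs and solving trial systems that V\'egh~\cite{Vegh} used for convex flows.

\section{Preliminaries}

\paragraph{Polymatroids.}
Let $E$ be a set of $m$ resources. We write $\chi_e$ for the unit vectors, $\one$ for the all-ones vector and $y(S):=\sum_{e\in S}y_e$. A \emph{rank function} is a nondecreasing submodular function $\rho:2^E\to\R$ with $\rho(\emptyset)=0$. It defines
\[
P(\rho):=\{y\in\R^E_{\ge0}\mid y(S)\le\rho(S)\text{ for all }S\subseteq E\},\qquad
B(\rho):=\{y\in P(\rho)\mid y(E)=\rho(E)\}.
\]
For a base $y\in B(\rho)$ and $e\ne f$, the largest amount that can be moved from $e$ to $f$ is the \emph{exchange capacity}
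\begin{equation}\label{eq:cap}
\kappa(y;e,f)=\min\{\rho(S)-y(S)\mid f\in S,\ e\notin S\}.
\end{equation}
We use the following standard facts~\cite{Fujishige,Murota,Groenevelt,Helgason,GLS}.
\begin{itemize}
\item[(P1)] For $u\in\R^E_{\ge0}$, every maximal $y\in P(\rho)$ with $y\le u$ has $y(E)=\min_{S}(\rho(S)+u(E\setminus S))$. In particular, every vector in $P(\rho)$ lies below a base.
\item[(P2)] If $y,y'$ are bases with $y_e>y'_e$, there is $f$ with $y_f<y'_f$, $\kappa(y;e,f)>0$ and $\kappa(y';f,e)>0$.
\item[(P3)] A base $y$ minimizes a differentiable convex function $\sum_e h_e(y_e)$ over $B(\rho)$ if and only if $h_e'(y_e)\le h_f'(y_f)$ whenever $\kappa(y;e,f)>0$. For integral $\rho$, an integral base minimizes a separable discretely convex function over the integral bases if and only if no feasible move of one unit improves it.
\item[(P4)] For integral $\rho$, the intersection of $B(\rho)$ with an integral box is an integral polytope. For an integer $\delta\ge\rho(E)$, the subsets of $E\times\{1,\dots,\delta\}$ whose count vectors lie in $P(\rho)$ are the independent sets of a matroid, the \emph{natural matroid}. The rank of a set with count vector $u$ is the minimum in (P1).
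\item[(P5)] In strongly polynomial time one can minimize a submodular function, find a vector as in (P1), and minimize a separable strictly convex quadratic function over $B(\rho)$.
\end{itemize}

\paragraph{Atomic Splittable Games.}
Each player $i\in N=\{1,\dots,n\}$ has a rank function $\rho_i$ with exchange capacities $\kappa_i$ and chooses $x_i\in B_i:=B(\rho_i)$. Her demand is $d_i:=\rho_i(E)$, and $\delta:=\max\{1,d_1,\dots,d_n\}$. In a singleton game with admissible sets $E_i$, we have $\rho_i(S)=d_i$ if $S$ meets $E_i$ and $\rho_i(S)=0$ otherwise. The load of $e$ is $x_e:=\sum_i x_{i,e}$, the load vector is $\ell(x):=(x_e)_{e\in E}$, and $x_{-i,e}:=x_e-x_{i,e}$. Player $i$ minimizes
\[
\pi_i(x):=\sum_{e\in E}C_{i,e}(x_{i,e};x_{-i,e}).
\]
A profile is an \emph{$\eps$-equilibrium} if no player can lower her cost by more than $\eps$, and an \emph{equilibrium} if this holds with $\eps=0$.

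\begin{definition}[cf.~\cite{HKP}]
Let $\Delta_kC(s;t):=C(s+k;t)-C(s;t)$. The function $C$ is \emph{$k$-regular} if
\begin{equation}\label{eq:reg}
\Delta_kC(s;t)\le\Delta_kC(s;t+k)\le\Delta_kC(s+k;t)\qquad\text{for all }s,t\in k\Z_{\ge0}.
\end{equation}
It is \emph{regular} if it is $k$-regular for every $k>0$.
\end{definition}

Congestion games have $C(s;t)=s\,c(s+t)$. If $c$ is nondecreasing and convex, then $C$ is regular, because
\[
\Delta_kC(s;t)=k\,c(s+t+k)+s\bigl(c(s+t+k)-c(s+t)\bigr).
\]
A convex function of $s$ alone is regular, too. Costs are \emph{affine} if $c_{i,e}(t)=a_{i,e}t+b_{i,e}$ with $a_{i,e}>0$.

\paragraph{Integral Games.}
If all rank values are multiples of $k$, the \emph{$k$-integral game} restricts player $i$ to $B_i\cap k\Z^E$. Dividing all quantities by $k$ turns it into a $1$-integral game.

Ranks and costs are given by oracles that return rational values, and the length of the longest answer counts as part of the input size. Inside $O$-bounds, $\log t$ stands for $\log(t+2)$.

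\section{Sensitivity Results for Equilibria}\label{sec:sens}

This section is used for affine costs and for bounding the distance to the exact equilibrium. The algorithm for regular costs does not depend on it.

Let $C_{i,e}(s;t)=s\,c_{i,e}(s+t)$ with $c_{i,e}$ twice continuously differentiable, $c'_{i,e}>0$ and $c''_{i,e}\ge0$ on $[0,n\delta]$. Fix $\gamma\ge1$ with $c'_{i,e}+\delta c''_{i,e}\le\gamma c'_{i,e}$ on this interval for all $i,e$. Vectors $\ell$ range over $[0,n\delta]^E$. For affine costs we take $\gamma=1$ and let $\ell$ range over $\R^E$. Define
\[
\mu_{i,e}(s,t):=c_{i,e}(t)+s\,c'_{i,e}(t),\qquad
X_i(\ell):=\arg\min_{y\in B_i}\sum_{e\in E}\Bigl(c_{i,e}(\ell_e)\,y_e+\tfrac12c'_{i,e}(\ell_e)\,y_e^2\Bigr).
\]
The partial derivatives of this objective are $\mu_{i,e}(y_e,\ell_e)$, and those of $\pi_i$ are $\mu_{i,e}(x_{i,e},x_e)$. By (P3), $x_i$ is a best response to $x_{-i}$ if and only if $x_i=X_i(\ell(x))$.

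\begin{lemma}\label{lem:lip}
The map $\ell\mapsto X_i(\ell)+\gamma\ell$ is order-preserving and $\gamma$-Lipschitz in the $\ell_1$-norm. In particular, $X_i$ is $2\gamma$-Lipschitz.
\end{lemma}
\begin{proof}
Let $\ell\le\ell'$, $y=X_i(\ell)$ and $y'=X_i(\ell')$. Assume that $y_e+\gamma\ell_e>y'_e+\gamma\ell'_e$ for some $e$. By the choice of $\gamma$, the function $\mu_{i,e}$ does not increase in direction $(-\gamma,1)$ while its first argument lies in $[0,\delta]$. Hence
\[
\mu_{i,e}(y'_e,\ell'_e)\le\mu_{i,e}\bigl(y'_e+\gamma(\ell'_e-\ell_e),\ell_e\bigr)<\mu_{i,e}(y_e,\ell_e).
\]
As $y_e>y'_e$, we may take $f$ as in (P2). Then (P3), $y_f<y'_f$ and $\ell_f\le\ell'_f$ give
\[
\mu_{i,e}(y_e,\ell_e)\le\mu_{i,f}(y_f,\ell_f)<\mu_{i,f}(y'_f,\ell'_f)\le\mu_{i,e}(y'_e,\ell'_e),
\]
a contradiction. So the map is order-preserving. Since $y(E)=y'(E)$, the images of $\ell\le\ell'$ have distance exactly $\gamma\norm{\ell-\ell'}$. For an arbitrary pair, apply the triangle inequality through their coordinatewise maximum.
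\end{proof}

Consequently,
\[
\Phi(\ell):=\frac{n\gamma\,\ell+\sum_iX_i(\ell)}{n\gamma+1}
\]
is an $\ell_1$-contraction of its domain with factor $n\gamma/(n\gamma+1)$. Its fixed point $\ell^*$ is the load vector of the unique equilibrium $x^*=(X_i(\ell^*))_{i\in N}$. The \emph{residual} $r(\ell):=\norm{\sum_iX_i(\ell)-\ell}$ equals $(n\gamma+1)\norm{\Phi(\ell)-\ell}$, so the contraction property gives
\begin{equation}\label{eq:res}
\norm{\ell-\ell^*}\le r(\ell)\le(2n\gamma+1)\norm{\ell-\ell^*}.
\end{equation}

\begin{theorem}\label{thm:sens}
If a profile $x$ satisfies $\norm{X_i(\ell(x))-x_i}\le\beta$ for all $i$, then $\norm{\ell(x)-\ell^*}\le n\beta$ and $\norm{x_i-x_i^*}\le(2n\gamma+1)\beta$ for all $i$.
\end{theorem}
\begin{proof}
We have $r(\ell(x))\le n\beta$, so \eqref{eq:res} gives the first bound. The second follows because $X_i$ is $2\gamma$-Lipschitz.
\end{proof}

\begin{corollary}\label{cor:dist}
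If $c'_{i,e}\ge1/\Psi$ for all $i,e$, then every $\eps$-equilibrium $x$ satisfies $\norm{x_i-x_i^*}\le(2n\gamma+1)(2\gamma+1)\sqrt{m\Psi\eps}$ for all $i$.
\end{corollary}
\begin{proof}
Let $y_i$ be the best response to $x_{-i}$. The function $\pi_i(\cdot,x_{-i})$ is $(2/\Psi)$-strongly convex, so $\lVert x_i-y_i\rVert_2^2\le\Psi\eps$. Since $y_i=X_i(\ell(x)+y_i-x_i)$, Theorem~\ref{thm:sens} applies with $\beta=(2\gamma+1)\sqrt{m\Psi\eps}$.
\end{proof}

\begin{corollary}\label{cor:prox}
For affine costs, every equilibrium $x$ of the $k$-integral game satisfies $|x_e-x_e^*|\le nmk$ and $|x_{i,e}-x^*_{i,e}|\le(2n+1)mk$ for all $i,e$.
\end{corollary}
\begin{proof}
Fix $i$ and put $\mu_e:=\mu_{i,e}(x_{i,e},x_e)$. Write $e\preceq f$ if every $S\ni f$ with $x_i(S)=\rho_i(S)$ contains $e$. This is a preorder. For $e\ne f$ it holds exactly if $\kappa_i(x_i;e,f)>0$, and then a whole packet can be moved from $e$ to $f$. As this move does not pay, $e\preceq f$ implies $\mu_e-a_{i,e}k\le\mu_f+a_{i,f}k$.

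Let $\nu_f:=\max_{e\preceq f}(\mu_e-a_{i,e}k)$. Then $\xi_f:=(\nu_f-\mu_f)/a_{i,f}$ lies in $[-k,k]$, and $e\preceq f$ implies $\nu_e\le\nu_f$. By (P3), $x_i=X_i(\ell(x)+\xi)$. Thus Theorem~\ref{thm:sens} applies with $\beta=2mk$. Finally, two vectors with the same sum differ in each coordinate by at most half their $\ell_1$-distance.
\end{proof}

\section{Reduction to a Fixed Point Problem}

We first pass from atomic splittable games to integral games, and then from integral games to fixed points.

\subsection{Reduction to Integral Games}

Assume that all $C_{i,e}$ are regular and $\Lambda$-Lipschitz in the $\ell_1$-norm on $[0,n(\delta+1)]^2$, with $\Lambda\ge1$. For $0<\eps\le1$, let $k$ be the largest power of $1/2$ for which $h:=(m^2+1)k$ satisfies $(2n+1)\Lambda h\le\eps$. Define
\[
\rho_i^k(S):=k\lceil\rho_i(S)/k\rceil+k\,|S|\,(2m-|S|).
\]

\begin{lemma}\label{lem:round}
Each $\rho_i^k$ is a rank function. From an equilibrium $x$ of the $k$-integral game with ranks $\rho_i^k$, an $\eps$-equilibrium of the original game can be computed in polynomial time.
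\end{lemma}
\begin{proof}
For sets $S,S'$ that are not nested, the second summand satisfies the submodular inequality with slack $2k|S\setminus S'||S'\setminus S|\ge2k$, and the rounding loses less than $2k$. Adding an element raises the second summand by at least $k$, and rounding errors lie in $[0,k)$. Hence $\rho_i^k$ is submodular, $\rho_i^k-\rho_i$ is nondecreasing, and $0\le\rho_i^k(E)-\rho_i(E)\le h\le1$.

For all $S$ we get $x_i(E\setminus S)\ge\rho_i^k(E)-\rho_i^k(S)\ge\rho_i(E)-\rho_i(S)$. By (P1) and (P5) we can compute $\bar x_i\in B_i$ with $\bar x_i\le x_i$, and then $\norm{x_i-\bar x_i}\le h$.

Any $y\in B_i$ lies in $P(\rho_i^k)$, so it is within distance $h$ of a base of $\rho_i^k$. By (P4), that base is within $mk\le h$ of a base $y'\in k\Z^E$ of $\rho_i^k$. Therefore
\[
\pi_i(\bar x)\le\pi_i(x)+n\Lambda h\le\pi_i(y',x_{-i})+n\Lambda h\le\pi_i(y,\bar x_{-i})+(2n+1)\Lambda h.\qedhere
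\]
\end{proof}

\subsection{The Level Adjustment Map}\label{sec:map}

Consider a $1$-integral game with $1$-regular costs. For integers $j\ge1$ and $L\ge0$, let
\[
\bar\mu_{i,e}(j,L):=\Delta_1C_{i,e}\bigl(j-1;\max\{L-j,0\}\bigr).
\]
For $L\ge j$, this is the marginal cost of the $j$-th packet of player $i$ on $e$ at total load $L$. It is nondecreasing in $L$ by the first inequality in \eqref{eq:reg}. It is also nondecreasing in $j$: use the second inequality if $L>j$, and both inequalities if $L\le j$.

Put $M:=n\delta+1$ and $K:=n\delta M$. A \emph{level} $\zeta\in\{0,\dots,K\}$ determines a \emph{supply} $\lfloor\zeta/M\rfloor$ and \emph{perceived loads}
\[
\lambda_{i,j}(\zeta):=\Bigl\lfloor\frac{\zeta+(i-1)\delta+j}{M}\Bigr\rfloor,\qquad i\in N,\ 1\le j\le\delta.
\]
The offsets $(i-1)\delta+j$ take each of the values $1,\dots,M-1$ once. So each perceived load equals the supply or exceeds it by one, and raising $\zeta$ by one increases exactly one of these $M$ numbers.

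Given $z\in\{0,\dots,K\}^E$, player $i$ assigns to the packet $(e,j)$ the price
\[
w_i(e,j):=\bar\mu_{i,e}\bigl(j,\lambda_{i,j}(z_e)\bigr),
\]
which is nondecreasing in $j$. She sorts the packets lexicographically by $(w_i(e,j),e,j)$, for a fixed order of $E$, and selects the greedy basis of her natural matroid. Let $y_i(z)\in B_i$ be its count vector. The packets on $e$ are scanned in the order of $j$, and once one of them is rejected, all later ones are. So the selected packets on $e$ are those with $j\le y_{i,e}(z)$. We define
\[
T_e(z):=z_e-\lfloor z_e/M\rfloor+\sum_{i\in N}y_{i,e}(z).
\]

\begin{lemma}\label{lem:map}
The map $T$ sends $\{0,\dots,K\}^E$ to itself, and it is order-preserving and $\ell_1$-nonexpansive. If $T(z)=z$, then $(y_i(z))_{i\in N}$ is an equilibrium.
\end{lemma}
\begin{proof}
The term $z_e-\lfloor z_e/M\rfloor$ lies in $[0,K-n\delta]$ and the sum lies in $[0,n\delta]$, which proves the first claim.

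Now raise $z_e$ by one. If the supply increases, no price changes and $T$ stays the same. Otherwise $z_e-\lfloor z_e/M\rfloor$ grows by one, and a single packet on $e$ moves to a weakly later position in the order of a single player $i$. A packet is selected exactly if its predecessors do not span it. No other packet gains a predecessor, so all other selected packets remain selected. All bases have equal size, hence $y_i$ changes by $\chi_f-\chi_e$ for some $f$, possibly $f=e$. Thus $T(z+\chi_e)-T(z)$ is always zero or a unit vector. Summing over unit steps shows that $T$ is order-preserving and nonexpansive.

Let $T(z)=z$ and $x_i:=y_i(z)$. Then $x_e=\lfloor z_e/M\rfloor$, so all perceived loads on $e$ lie in $\{x_e,x_e+1\}$. Suppose that player $i$ can move a packet from $e$ to $f\ne e$. Replacing $(e,x_{i,e})$ by $(f,x_{i,f}+1)$ then gives another basis. The greedy basis has minimum price, so
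\[
\bar\mu_{i,e}(x_{i,e},x_e)\le w_i(e,x_{i,e})\le w_i(f,x_{i,f}+1)\le\bar\mu_{i,f}(x_{i,f}+1,x_f+1).
\]
The left side is her saving on $e$, and the right side is her additional cost on $f$. Hence no such move improves. By \eqref{eq:reg} her cost is discretely convex in her own strategy, and (P3) shows that $x$ is an equilibrium.
\end{proof}

\section{A Polynomial Algorithm for the Fixed Point Problem}\label{sec:alg}

From here until Theorem~\ref{thm:fixed}, $T$ is an arbitrary order-preserving, $\ell_1$-nonexpansive self-map of $\{0,\dots,K\}^E$. We assume that $T(z)\ge\one$ for all $z$. This is no restriction: the map $z\mapsto T(\max\{z-\one,0\})+\one$ on $\{0,\dots,K+1\}^E$ has the same two properties, and its fixed points are those of $T$ shifted by $\one$. Let
\[
g(z):=T(z)-z,\qquad \eta:=\frac1{m(K+1)^m}.
\]
For a probability distribution $\sigma$ on the domain, we write $g(\sigma):=\sum_z\sigma(z)g(z)$.

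\subsection{\CLIMB}

The subroutine $\CLIMB$ receives for each $e$ a set $\Gamma_e\subseteq\{0,\dots,K\}$ of at most $2m+1$ \emph{grid points}, including $0$ and $K$. A \emph{cell} $(z^-,z^+)$ consists of two consecutive grid points $z^-_e<z^+_e$ for each $e$. Its \emph{corners} are the points $z$ with $z_e\in\{z_e^-,z_e^+\}$ for all $e$. For a corner $z$, let $z^{\uparrow e}$ be the corner obtained by setting coordinate $e$ to $z_e^+$. For a distribution $\sigma$ on the corners, let $\theta_e(\sigma)$ be the probability that $z_e=z_e^-$.

The subroutine maintains a distribution with $g(\sigma)\ge\eta\one$ and pushes it upward. When no mass is left at $z_e^-$, the cell advances in coordinate $e$; see Algorithm~\ref{alg:climb}.

\begin{algorithm}[ht]
\KwIn{grid points $(\Gamma_e)_{e\in E}$}
\KwOut{a cell and a set $Y$ of its corners that carries a distribution $\sigma'$ with $g(\sigma')=\eta\one$}
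$(z^-,z^+)\leftarrow$ the cell with $z^-=0$; $\sigma\leftarrow$ the point mass at $0$\;
\While{true}{
$Y\leftarrow\supp\sigma\cup\{z^{\uparrow e}\mid z\in\supp\sigma,\ e\in E\}$\;
\lIf{some distribution $\sigma'$ on $Y$ has $g(\sigma')=\eta\one$}{\Return $(z^-,z^+,Y)$}\label{ln:test}
Compute an optimal vertex $\sigma'$ of the linear program
$\min\{\sum_e\theta_e(\sigma')/\theta_e(\sigma)\mid\sigma'\text{ a distribution on }Y,\ g(\sigma')\ge\eta\one\}$\;\label{ln:lp}
$\sigma\leftarrow\sigma'$\;
\ForEach{$e\in E$ with $\theta_e(\sigma)=0$}{$z_e^-\leftarrow z_e^+$; $z_e^+\leftarrow$ the next point of $\Gamma_e$\;\label{ln:adv}}
}
\caption{Subroutine $\CLIMB$}\label{alg:climb}
\end{algorithm}

\subsection{\WD}

The main algorithm keeps a positive weight function $\omega_e$ on $\{0,\dots,K\}$ for each $e$, with total weight $W_e$. Its \emph{quantiles} are
\[
q_{e,j}:=\min\Bigl\{q\ \Big|\ \sum_{t=0}^{q}\omega_e(t)\ge\frac{j}{2m}W_e\Bigr\},\qquad j=0,\dots,2m.
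\]
We have $q_{e,0}=0$ and $q_{e,2m}=K$. The points strictly between two consecutive quantiles have total weight at most $W_e/(2m)$. Algorithm~\ref{alg:wd} uses the quantiles as grid points.

\begin{algorithm}[ht]
\KwIn{an oracle for $T$}
\KwOut{the least fixed point of $T$}
$\omega_e\equiv1$ for all $e\in E$; $R\leftarrow4m\lceil\log_2(K+1)\rceil$\;
\For{$1,\dots,R$}{
$\Gamma_e\leftarrow\{q_{e,0},\dots,q_{e,2m}\}$ for all $e\in E$\;
$(z^-,z^+,Y)\leftarrow\CLIMB((\Gamma_e)_{e\in E})$\;
Record all fixed points of $T$ in $Y$\;
Double $\omega_e(t)$ for all $e\in E$ and all $t$ with $z_e^-<t<z_e^+$\;
}
\Return a recorded point with smallest coordinate sum\;
\caption{Algorithm $\WD$}\label{alg:wd}
\end{algorithm}

\section{Correctness}

We show first that the steps of $\CLIMB$ are well defined. Termination is proved in Section~\ref{sec:time}.

\subsection{Correctness of \CLIMB}

Let $\tau:=\eta/((m+1)!\,K^{m+1})$.

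\begin{lemma}\label{lem:inv}
At the start of every iteration of $\CLIMB$, the distribution $\sigma$ is supported on at most $m+1$ corners of the current cell, $g(\sigma)\ge\eta\one$, and $\theta_e(\sigma)\ge\tau$ for all $e$.
\end{lemma}
\begin{proof}
This holds initially, since $g(0)=T(0)\ge\one$. The program in line~\ref{ln:lp} is feasible, as $\sigma$ is a solution. The positive entries of a vertex solve a nonsingular system of at most $m+1$ linear equations. Its coefficients are integers of absolute value at most $K$, and its right-hand sides lie in $\{1,\eta\}\subseteq\eta\Z$. So there are at most $m+1$ positive entries, and by Cramer's rule each is at least $\tau$.

Suppose that $\theta_e(\sigma)=0$ after the update. Then $z_e=z_e^+$ on the whole support. Since $g_e(\sigma)>0$, while $g_e(z)\le0$ whenever $z_e=K$, we have $z_e^+<K$. Hence the next grid point in line~\ref{ln:adv} exists. After that line the support consists of corners of the new cell, and $\theta_e(\sigma)=1$.
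\end{proof}

\subsection{Correctness of \WD}

For $U\subseteq E$, write $g_U:=\sum_{e\in U}g_e$. Nonexpansiveness enters only through the next lemma.

\begin{lemma}\label{lem:cut}
If $z_e\le p_e$ for all $e\in U$, then $g_U(p)\le g_U(z)+\sum_{e\notin U}\max\{p_e-z_e,0\}$.
\end{lemma}
\begin{proof}
Let $v$ be the coordinatewise minimum of $z$ and $p$. Then $T(v)\le T(z)$, and so
\[
\sum_{e\in U}\bigl(T_e(p)-T_e(z)\bigr)\le\norm{T(p)-T(v)}\le\norm{p-v}=\sum_{e\in U}(p_e-z_e)+\sum_{e\notin U}\max\{p_e-z_e,0\}.\qedhere
\]
\end{proof}

For the analysis, fix an \emph{ascending run}: start at $z=0$ and, as long as some $e$ has $g_e(z)>0$, raise one such coordinate by one. As $T$ is order-preserving, the run maintains $g(z)\ge0$ and stays below every fixed point. It therefore ends in the least fixed point $z^*$. Since $z^*\ge\one$, every coordinate is raised at least once.

\begin{lemma}\label{lem:key}
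Let $\sigma$ be a distribution on the corners of a cell $(z^-,z^+)$ with $g(\sigma)=\eta\one$. Then $z^*\in\supp\sigma$, or there is $e\in E$ with $z_e^-<z_e^*<z_e^+$.
\end{lemma}
\begin{proof}
Assume that there is no such $e$, and let $V:=\{e\mid z_e^*\le z_e^-\}$. Every corner $p$ satisfies $p_e\ge z_e^*$ on $V$ and $p_e\le z_e^*$ outside $V$. Lemma~\ref{lem:cut} gives $g_V(p)\le g_V(z^*)=0$. Averaging over $\sigma$ yields $\eta|V|\le0$. So $V$ is empty, and all corners lie below $z^*$.

Number the coordinates $e_1,\dots,e_m$ such that, in the ascending run, $e_1$ reaches its final value last, $e_2$ second to last, and so on. Fix $j$ and let $U:=\{e_j,\dots,e_m\}$. Let $p$ be the point of the run just before the last increase of $e_j$. Then $p\le z^*$, the point $p$ agrees with $z^*-\chi_{e_j}$ on $U$, and $g_U(p)\ge1$. We claim that every corner $z$ satisfies
\begin{equation}\label{eq:key}
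\frac{z^*_{e_j}-z_{e_j}}{K}\le g_U(z)+\sum_{h<j}\bigl(z^*_{e_h}-z_{e_h}\bigr).
\end{equation}
If $z_{e_j}<z^*_{e_j}$, then $z\le p$ on $U$, and Lemma~\ref{lem:cut} shows that the right side is at least $g_U(p)\ge1$. Otherwise the left side is zero, and Lemma~\ref{lem:cut} with $z^*$ in place of $p$ shows that the right side is nonnegative. This proves \eqref{eq:key}.

Let $\alpha_j$ be the expectation of $z^*_{e_j}-z_{e_j}$ under $\sigma$. Averaging \eqref{eq:key} gives $\alpha_j\le K(m\eta+\sum_{h<j}\alpha_h)$. By induction,
\[
m\eta+\sum_{j=1}^m\alpha_j\le(K+1)^m\,m\eta=1.
\]
Thus the expectation of the integer $\norm{z^*-z}$ is less than one, and $z^*\in\supp\sigma$.
\end{proof}

\begin{theorem}\label{thm:correct}
$\WD$ returns $z^*$.
\end{theorem}
\begin{proof}
It suffices to show that $z^*$ is recorded. Assume that it is not. By Lemma~\ref{lem:key}, every round doubles $\omega_e(z_e^*)$ for at least one $e$. On the other hand, a round multiplies each $W_e$ by at most $1+1/(2m)$. After $R$ rounds,
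\[
2^R\le\prod_{e\in E}\omega_e(z^*_e)\le\prod_{e\in E}W_e\le(K+1)^m\Bigl(1+\frac1{2m}\Bigr)^{mR}\le2^{R/4}\exp(R/2).
\]
This contradicts $\exp(1/2)<2^{3/4}$.
\end{proof}

\section{Running Time}\label{sec:time}

\subsection{Running Time of \CLIMB}

\begin{lemma}\label{lem:progress}
If the test in line~\ref{ln:test} of $\CLIMB$ fails, the optimal value in line~\ref{ln:lp} is at most $m-\frac1{m(m+1)}$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:inv}, for each $e$ there is a corner $p^e$ with $p^e_e=z_e^-$ and $\sigma(p^e)\ge\theta_e(\sigma)/(m+1)$. Consider vectors $\alpha\in\R^E$ with
\[
0\le\alpha_e\le\frac{\theta_e(\sigma)}{m(m+1)}\qquad\text{for all }e\in E.
\]
Let $\sigma_\alpha$ arise from $\sigma$ by moving, for each $e$, mass $\alpha_e$ from $p^e$ to $(p^e)^{\uparrow e}$. Each of these $m$ moves takes at most a $1/m$ fraction of the mass of its source. Hence $\sigma_\alpha$ is a distribution on $Y$, and $\theta_e(\sigma_\alpha)=\theta_e(\sigma)-\alpha_e$.

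Choose $\alpha$ with maximum coordinate sum subject to $g(\sigma_\alpha)\ge\eta\one$; note that $\alpha=0$ qualifies. As the test failed, some $e$ has $g_e(\sigma_\alpha)>\eta$. Since $T$ is order-preserving, raising $\alpha_e$ does not decrease $g_f(\sigma_\alpha)$ for any $f\ne e$. By maximality, $\alpha_e$ is at its upper bound. So $\sigma_\alpha$ is a feasible solution of value at most $m-\frac1{m(m+1)}$.
\end{proof}

\begin{lemma}\label{lem:climbtime}
$\CLIMB$ stops after $O(m^5\log(mK))$ iterations.
\end{lemma}
\begin{proof}
Consider the potential $\sum_e\ln\theta_e(\sigma)$ at the start of an iteration. It is initially zero and, by Lemma~\ref{lem:inv}, never below $m\ln\tau$. Let $J$ be the set of coordinates in which the cell advances during an iteration. For $e\in J$, the value $\theta_e$ changes from at least $\tau$ to $1$. Using $\ln t\le t-1$ and Lemma~\ref{lem:progress}, the potential changes by at most
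\[
|J|\ln\frac1\tau+\sum_{e\notin J}\Bigl(\frac{\theta_e(\sigma')}{\theta_e(\sigma)}-1\Bigr)\le|J|\Bigl(1+\ln\frac1\tau\Bigr)-\frac1{m(m+1)}.
\]
The cell advances at most $2m$ times per coordinate, so the numbers $|J|$ sum to at most $2m^2$. Hence there are $O(m^4\log(1/\tau))$ iterations, and $\log(1/\tau)=O(m\log(mK))$.
\end{proof}

\subsection{Running Time of \WD}

\begin{theorem}\label{thm:fixed}
The least fixed point of an order-preserving, $\ell_1$-nonexpansive map $T:\{0,\dots,K\}^m\to\{0,\dots,K\}^m$ can be computed deterministically with $O(m^8\log^2(mK))$ evaluations of $T$ and further work polynomial in $m$ and $\log K$.
\end{theorem}
\begin{proof}
The output is correct by Theorem~\ref{thm:correct}. There are $O(m\log K)$ calls of $\CLIMB$, whose iterations are counted in Lemma~\ref{lem:climbtime}. An iteration evaluates $T$ on $|Y|\le(m+1)^2$ points and solves two linear programs. Their constraints have encoding length polynomial in $m$ and $\log K$. The same holds for the objective, because the Cramer bound in the proof of Lemma~\ref{lem:inv} does not depend on earlier iterations. An optimal vertex can thus be found in polynomial time~\cite{GLS}. Finally, each $\omega_e$ is a step function with at most $2R+1$ pieces and integer values at most $2^R$. So weights and quantiles can be maintained in polynomial time.
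\end{proof}

\subsection{Running Time of the Equilibrium Computation}

\begin{theorem}\label{thm:integral}
An equilibrium of a $1$-integral polymatroid game with $1$-regular, player-specific costs can be computed with $O(nm^{10}\log^4(nm\delta))$ comparisons of marginal costs and further work polynomial in $n$, $m$ and $\log\delta$.
\end{theorem}
\begin{proof}
Apply Theorem~\ref{thm:fixed} to the map of Lemma~\ref{lem:map}, for which $\log K=O(\log(n\delta))$. It remains to compute $y_i(z)$ without listing all packets. For a packet $(e,j)$, the count vector of its predecessors is found by one binary search per resource, with $O(m\log\delta)$ comparisons in total. By (P4), two submodular function minimizations then decide whether the predecessors span $(e,j)$, that is, whether it is rejected. A binary search over $j$ yields $y_{i,e}(z)$. One evaluation of $T$ thus takes $O(nm^2\log^2\delta)$ comparisons and $O(nm\log\delta)$ submodular function minimizations.
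\end{proof}

\begin{theorem}\label{thm:continuous}
Consider an atomic splittable polymatroid game with regular, player-specific costs that are $\Lambda$-Lipschitz on $[0,n(\delta+1)]^2$.
\begin{enumerate}
\item An $\eps$-equilibrium can be computed in time polynomial in the input size, $n$, $m$, $\log\delta$, $\log\Lambda$ and $\log(1/\eps)$.
\item Suppose that $C_{i,e}(s;t)=s\,c_{i,e}(s+t)$, where $c_{i,e}$ is twice continuously differentiable with $c'_{i,e}\ge1/\Psi$ and $0\le c''_{i,e}\le\Psi$ on $[0,n\delta]$. Then a profile $x$ with $\norm{x_i-x_i^*}\le\eps$ for all $i$ can be computed in time polynomial in the same quantities and $\log\Psi$.
\end{enumerate}
\end{theorem}
\begin{proof}
The $k$-integral game of Lemma~\ref{lem:round} has at most $(\delta+1)/k$ packets per player, where $1/k=O(nm^2\Lambda/\eps)$. So the first claim follows from Theorem~\ref{thm:integral}. The second follows from the first and Corollary~\ref{cor:dist} with $\gamma=1+\delta\Psi^2$.
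\end{proof}

\begin{remark}
For costs $s\,c(s+t)$ with $c$ nondecreasing and convex, it suffices to evaluate $c$ approximately. If $\tilde c$ is a fixed approximation with error at most $\xi$, then $jk\mapsto\tilde c(jk)+2\xi j^2$ is nondecreasing and discretely convex, so the resulting costs are $k$-regular. On the loads that occur, this function differs from $c$ by at most $3\xi(n(\delta+1)/k)^2$. Polynomially many bits of precision therefore add at most $\eps$ to the bound in Lemma~\ref{lem:round}.
\end{remark}

\section{A Strongly Polynomial Algorithm for Affine Costs}

Now let the costs be affine, so that the map $\Phi$ of Section~\ref{sec:sens} has contraction factor $n/(n+1)$. Iterating it approximates $\ell^*$. To reach $\ell^*$ exactly, we learn the arc sets
\[
A_i^*:=\{(e,f)\mid e\ne f,\ \kappa_i(x_i^*;e,f)>0\}
\]
step by step and restart the iteration from a point computed from the known arcs.

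Given $A_i\subseteq A_i^*$, order the strongly connected components $F_1,F_2,\dots$ of the digraph $(E,A_i)$ such that no arc enters any of the sets $S_j:=F_1\cup\dots\cup F_j$. Let $S_0:=\emptyset$. The \emph{trial response} $\hat X_i(\ell)$ places the amount $v_j:=\rho_i(S_j)-\rho_i(S_{j-1})$ on $F_j$ such that marginal costs are equal within $F_j$, ignoring all other constraints. Explicitly, for $e\in F_j$,
\begin{equation}\label{eq:trial}
\hat X_{i,e}(\ell)+\ell_e=\frac{1/a_{i,e}}{\sum_{f\in F_j}1/a_{i,f}}\Bigl(v_j+\sum_{f\in F_j}\Bigl(\ell_f+\frac{b_{i,f}}{a_{i,f}}\Bigr)\Bigr)-\frac{b_{i,e}}{a_{i,e}}.
\end{equation}
The linear part of the right side is a column-stochastic matrix. Hence $\hat\Phi(\ell):=(n\ell+\sum_i\hat X_i(\ell))/(n+1)$ is an affine $\ell_1$-contraction with factor $n/(n+1)$. Its fixed point $\hat\ell$ is the solution of a nonsingular linear system in $m$ variables.

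\begin{algorithm}[ht]
\KwIn{an atomic splittable polymatroid game with affine costs}
\KwOut{its equilibrium $x^*$}
$A_i\leftarrow\emptyset$ for all $i\in N$\;
\While{true}{
Compute $\hat\ell$ for the current sets $A_i$\;
$\ell\leftarrow\Phi^t(\hat\ell)$, where $t=\lceil(n+1)\ln(8n^2m^3)\rceil$\;
\lIf{$r(\ell)=0$}{\Return $(X_i(\ell))_{i\in N}$}
For each $i$, add to $A_i$ all $(e,f)$ with $\kappa_i(X_i(\ell);e,f)>r(\ell)$\;
}
\caption{Algorithm $\AR$}
\end{algorithm}

Let $\kappa^*$ be the maximum of $\kappa_i(x_i^*;e,f)$ over all $i$ and all $e\ne f$ with $(e,f)\notin A_i$. Set $\kappa^*:=0$ if there is no such pair.

\begin{lemma}\label{lem:trial}
If $A_i\subseteq A_i^*$ for all $i$, then $\norm{\hat\ell-\ell^*}\le nm^3\kappa^*$.
\end{lemma}
\begin{proof}
Fix $i$. The slack $\rho_i(S)-x_i^*(S)$ is nonnegative and submodular. So the slack of a union or an intersection is at most the sum of the slacks. For $f\in S_j$ and $e\notin S_j$ we have $(e,f)\notin A_i$. By \eqref{eq:cap}, some set $S_{e,f}$ of slack at most $\kappa^*$ contains $f$ but not $e$. Since $S_j=\bigcup_{f\in S_j}\bigcap_{e\notin S_j}S_{e,f}$, the slack of $S_j$ lies in $[0,m^2\kappa^*]$. Therefore $|v_j-x_i^*(F_j)|\le m^2\kappa^*$ for all $j$.

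By (P3), the equilibrium marginal costs of player $i$ do not decrease along arcs of $A_i^*$, so they are constant on each $F_j$. Thus $x_i^*$ is given by \eqref{eq:trial} at $\ell^*$, with $x_i^*(F_j)$ in place of $v_j$. It follows that
\[
\norm{\hat X_i(\ell^*)-x_i^*}=\sum_j|v_j-x_i^*(F_j)|\le m^3\kappa^*.
\]
Finally, $\norm{\hat\ell-\ell^*}\le(n+1)\norm{\hat\Phi(\ell^*)-\ell^*}\le nm^3\kappa^*$.
\end{proof}

\begin{theorem}\label{thm:strong}
For rational ranks and rational, player-specific affine costs, $\AR$ computes the equilibrium of the atomic splittable game in strongly polynomial time. For singleton games it needs $O(n^3m^2\log^2(nm)+n^2m^3+nm^4)$ arithmetic operations.
\end{theorem}
\begin{proof}
Assume that $A_i\subseteq A_i^*$ for all $i$ at the start of an iteration. By \eqref{eq:res}, Lemma~\ref{lem:trial} and the choice of $t$,
\[
r(\ell)\le(2n+1)\,\frac{nm^3\kappa^*}{8n^2m^3}\le\frac38\kappa^*.
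\]
If $r(\ell)=0$, then $\ell=\ell^*$ and the output is correct. Otherwise $\kappa^*>0$. Lemma~\ref{lem:lip} and \eqref{eq:res} give $\norm{X_i(\ell)-x_i^*}\le2r(\ell)$. Both vectors have the same sum, so by \eqref{eq:cap} their exchange capacities differ by at most $r(\ell)$. Hence every added arc belongs to $A_i^*$. Moreover, an arc attaining $\kappa^*$ is added, because $\kappa^*-r(\ell)>r(\ell)$. So there are at most $nm(m-1)+1$ iterations. Each consists of Gaussian elimination and a number of calls to the routines in (P5) that is polynomial in $n$ and $m$.

We next bound the size of the numbers. The vector $\hat\ell$ has polynomial encoding length, as it is computed afresh from the input and the ordered components. For any $\ell$, partition $E$ according to the marginal costs at $X_i(\ell)$, in increasing order. By (P3) and the slack argument of Lemma~\ref{lem:trial}, the initial unions of this partition have slack zero. So $X_i(\ell)$ is given by \eqref{eq:trial} for this partition. Each of the $t$ steps thus applies an affine map whose encoding length is polynomial in the input size, and all iterates have polynomial encoding length.

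In a singleton game, $\kappa_i(y;e,f)$ equals $y_e$ for $f\in E_i$ and zero otherwise. All arcs of $A_i^*$ leaving $e$ are therefore added together, and there are at most $nm+1$ iterations. Each $X_i(\ell)$ is found by sorting in time $O(m\log m)$. So an iteration takes $O(n^2m\log^2(nm)+nm^2+m^3)$ operations.
\end{proof}

\begin{corollary}
For affine costs, an equilibrium of the $1$-integral game can be computed with a number of arithmetic operations, roundings and oracle calls that is polynomial in $n$ and $m$ alone.
\end{corollary}
\begin{proof}
Compute $x^*$, and let $D:=(2n+1)m+1$ and $u_{i,e}:=\max\{\lfloor x^*_{i,e}\rfloor-D,0\}$. As in~\cite{HT}, we freeze the loads $u_{i,e}$ and restrict player $i$ to the bases $y\ge u_i$. Shifted by $-u_i$, these are the bases of the integral rank function $S\mapsto\min_{S'\supseteq S}(\rho_i(S')-u_i(S'))$, whose demand is at most $m(D+1)$. Up to terms that player $i$ cannot influence, the shift only adds $a_{i,e}(u_{i,e}+\sum_{j\in N}u_{j,e})$ to $b_{i,e}$.

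By Theorem~\ref{thm:integral}, an integral equilibrium $x$ of the restricted game is found within the claimed bound. The continuous equilibrium of this game is still $x^*$, so Corollary~\ref{cor:prox} gives $x_{i,e}\ge x^*_{i,e}-(D-1)$. Thus $x_{i,e}\ge u_{i,e}+1$ whenever $u_{i,e}>0$. Every move of one packet in the original game is then available in the restricted game, and $x$ is an equilibrium by (P3).
\end{proof}

\section{Multimarket Cournot Oligopoly}

In a multimarket oligopoly, firm $i$ sells quantities $x_{i,e}\ge0$ on the markets $e\in E_i$, with total at most its capacity $d_i$. It maximizes
\[
\sum_{e\in E_i}p_{i,e}(x_e)\,x_{i,e}-G_i\Bigl(\sum_{e\in E_i}x_{i,e}\Bigr).
\]
The prices $p_{i,e}$ are concave and nonincreasing on $\R_{\ge0}$, and the production costs $G_i$ are convex and nondecreasing. In the \emph{integral} oligopoly, capacities and quantities are integers. As before, $\delta:=\max\{1,d_1,\dots,d_n\}$.

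\begin{theorem}
For multimarket oligopolies with $n$ firms and $m$ markets, the following holds.
\begin{enumerate}
\item An equilibrium of the integral oligopoly can be computed in time polynomial in the input size, $n$, $m$ and $\log\delta$.
\item If the functions $p_{i,e}$ and $G_i$ are bounded by $\Lambda$ in absolute value and $\Lambda$-Lipschitz on $[0,2n(\delta+1)]$, a real $\eps$-equilibrium can be computed in time polynomial in the same quantities, $\log\Lambda$ and $\log(1/\eps)$.
\item If the prices are affine and strictly decreasing and $G_i(q)=c_iq^2$ with $c_i>0$, the real equilibrium can be computed exactly in strongly polynomial time.
\end{enumerate}
\end{theorem}
\begin{proof}
We adapt the transformation of Harks and Timmermans~\cite{HT}. Firm $i$ becomes a player of a singleton game with demand $d_i$ and admissible set $E_i\cup\{e_i\}$. The private resource $e_i$ holds the unused capacity. Set
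\[
C_{i,e}(s;t):=-s\,p_{i,e}(s+t)\quad\text{for }e\in E_i,\qquad C_{i,e_i}(s;t):=G_i(\max\{d_i-s,0\}),
\]
and let all other costs be zero. These functions are regular, and the cost of each player is the negative of her profit. In the second case they are $O(n\delta\Lambda)$-Lipschitz on $[0,n(\delta+1)]^2$. So the first two claims follow from Theorems~\ref{thm:integral} and~\ref{thm:continuous}.

In the third case, $G_i(d_i-s)=s\,c_i(s-2d_i)+c_id_i^2$. Up to a constant, $e_i$ thus has the affine cost $t\mapsto c_i(t-2d_i)$. We give inadmissible resources an arbitrary affine cost and apply Theorem~\ref{thm:strong}.
\end{proof}

In the third case the firms may also be uncapacitated, as in~\cite{HT}. A best response never sells on a market beyond the zero of its price function, so the sum of the positive zeros can serve as $d_i$.

We have not tried to optimize the exponents in Theorem~\ref{thm:fixed}. We leave open whether that theorem remains true without order preservation.

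\end{document}
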